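# A SHORT PROOF OF BOOTSTRAP CONTROL OF GENERALIZED ERROR RATES

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ null hypotheses are tested at once. Romano and Wolf [*Ann. Statist.* **35** (2007) 1378–1408] showed that a bootstrap step-down method asymptotically controls the probability of $k$ or more false rejections (the $k$-FWER). They also showed that running it for $k=1,2,\ldots$ until a stopping rule is met controls the false discovery proportion (FDP). We give a short, self-contained proof of both statements under slightly weaker assumptions. It rests on one observation: leaving a true hypothesis out of a critical value costs no more than raising $k$ by one. As a result, a single event governs all the relevant runs of the method. There is no need to compare one run with another, to track the order in which true and false hypotheses are rejected, or to prove that bootstrap quantiles converge. The argument also yields a finite sample bound on the number of false rejections made by the FDP method.

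*AMS 2000 subject classifications.* Primary 62J15; secondary 62G10.

*Key words and phrases.* Bootstrap, false discovery proportion, generalized familywise error rate, multiple testing, step-down procedure.

**1. Introduction.** The aim of this paper is to simplify the proof of the main result of Romano and Wolf [12], the asymptotic validity of their bootstrap methods for two generalized error rates. That result consists of their Theorems 3.1 and 4.1 and builds on the finite sample inequality in their Theorem 2.1. Each of these is contained in the theorem with the same number below, and no result of [12] is used in the proofs.

Data from a distribution $P$ are used to test $H_1,\ldots,H_s$. Let $S=\{1,\ldots,s\}$, let $I=I(P)\subset S$ index the true hypotheses, and let $m=s-|I|$ be the number of false ones. Suppose a method makes $N$ rejections, of which $F$ are rejections of true hypotheses. Then

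$$k\text{-FWER}_P=P\{F\ge k\},\qquad \mathrm{FDP}=F/\max(N,1).$$

For given $\alpha\in(0,1)$ and $\gamma\in[0,1)$, one wants $k\text{-FWER}_P$ or $P\{\mathrm{FDP}>\gamma\}$ to be at most $\alpha$, at least in the limit as the sample size $n$ grows.

Methods for these criteria based on marginal $p$-values are given in [9], and permutation methods in [8]. A single-step resampling method based on the $k$th largest test statistic appears in [4]. The step-down methods of [12] extend those of [11], where $k=1$. Concise abstract treatments of the step-down argument are given by Goeman and Solari [5] for $k=1$ and by Roquain [13] for any fixed $k$.

The FDP method is harder to analyze because its value of $k$ is random; see Delattre and Roquain [3]. The proof in [12] passes from the random value to a fixed one by using that the rejection sets increase with $k$. We show that this comparison can be dropped. The usual induction for fixed $k$, carried out with a second index $\ell\ge k$, covers all $k\le\ell$ at once and is no longer than before.

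Section 2 states this finite sample result. Sections 3 and 4 apply it to the $k$-FWER and the FDP. Section 5 compares the argument with earlier ones, and Section 6 concludes. The proofs are in Appendix A, and variants of the methods are treated in Appendix B.

**2. Basic results for the step-down method.** Large values of a real statistic $T_i=T_{n,i}$ count against $H_i$. For $z\in\mathbb R^s$ and $K\subset S$, write $k\text{-}\max(z_K)$ for the $k$th largest of the $z_i$ with $i\in K$, and set it to $-\infty$ if $|K|<k$. Thus $k\text{-}\max(z_K)>x$ means that at least $k$ coordinates in $K$ exceed $x$.

Let $\hat c_K(k)$ be critical values, possibly random, with $\hat c_K(k)=-\infty$ if $|K|<k$. Their dependence on $n$ and $\alpha$ is suppressed.

ALGORITHM 2.1 (*Step-down method for the $k$-FWER* [12]).

1. Reject every $H_i$ for which $T_i$ exceeds the cutoff $\hat c_S(k)$.
2. Let $R$ index the hypotheses rejected so far. Stop if $|R|<k$ or $R=S$. Otherwise, reject every remaining $H_i$ for which $T_i$ exceeds the cutoff
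$$\max\{\hat c_{(S\setminus R)\cup D}(k): D\subset R,\ |D|=k-1\}.\tag{1}$$
3. If step 2 rejected nothing new, stop. Otherwise, return to step 2.

Let $N_k$ and $F_k$ be the numbers of rejections and of false rejections made by this algorithm. All our bounds involve the events

$$B_\ell=\{\ell\text{-}\max(T_I)>\hat c_I(\ell)\},\qquad \ell=1,2,\ldots.$$

THEOREM 2.1. *Let $\ell\ge k$, and assume that*

$$\hat c_K(k)\ge \hat c_I(\ell)\qquad\text{for all }K\subset S\text{ with }k+|I\setminus K|\le\ell.\tag{2}$$

*Then $F_k<\ell$ unless $B_\ell$ occurs.*

When $\ell=k$, condition (2) only asks that $\hat c_K(k)\ge\hat c_I(k)$ for $K\supset I$. The conclusion then gives $k\text{-FWER}_P\le P(B_k)$, and hence control at level $\alpha$ if $P(B_k)\le\alpha$. This is Theorem 2.1 of [12]. The reason for allowing $\ell>k$ is that the exceptional event $B_\ell$ does not depend on $k$.

Resampling critical values are all computed from one, possibly random, distribution $\hat J$ on $\mathbb R^s$:

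$$\hat c_K(k)=\inf\bigl\{x\in\mathbb R:\hat J\{z:k\text{-}\max(z_K)\le x\}\ge1-\alpha\bigr\}.\tag{3}$$

LEMMA 2.1. *For any $\hat J$, the critical values* (3) *satisfy* (2) *for all $\ell\ge k$.*

**3. Asymptotic control of the $k$-FWER.** Now let $H_i$ state that $\theta_i(P)\le0$. Take $T_i=\tau_n\hat\theta_{n,i}$, where $\hat\theta_{n,i}$ estimates $\theta_i(P)$ and the constants $\tau_n\ge 0$ tend to infinity. Let $J_n(P)$ be the law of the vector $Z$ with coordinates

$$Z_i=\tau_n[\hat\theta_{n,i}-\theta_i(P)].$$

Given an estimate $\hat Q_n$ of $P$, the *bootstrap critical values* are (3) with $\hat J=\hat J_n=J_n(\hat Q_n)$. Both $P$ and $s$ stay fixed as $n\to\infty$.

ASSUMPTION B1.

(i) $J_n(P)$ converges weakly to a law $J$ on $\mathbb R^s$.

(ii) If $k\le|I|$, the c.d.f. $L_k(x)=J\{z:k\text{-}\max(z_I)\le x\}$ is continuous at its quantile $b_k=\inf\{x:L_k(x)\ge1-\alpha\}$.

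ASSUMPTION B2. For a metric $\rho$ that metrizes weak convergence on $\mathbb R^s$, $\rho(\hat J_n,J_n(P))\to0$ in probability.

These are implied by the assumptions of the same names in [12], where $L_k$ must be continuous everywhere and strictly increasing on its support.

THEOREM 3.1. *Suppose Assumptions* B1 *and* B2 *hold, and use the bootstrap critical values in Algorithm* 2.1.

(i) $\limsup_n k\text{-FWER}_P\le\limsup_nP(B_k)\le\alpha$.

(ii) *With probability tending to one, step* 1 *rejects every false hypothesis, simultaneously for all values of $k$.*

**4. Asymptotic control of the FDP.** The following method chooses $k$ from the data.

ALGORITHM 4.1 (*Method for the FDP* [12]). Run Algorithm 2.1 for $k=1,2,\ldots$, and let $\hat k$ be the first $k$ for which

$$\gamma(N_k+1)<k.\tag{4}$$

Reject the hypotheses that were rejected in run $\hat k$.

Condition (4) is the rule $N_k<k/\gamma-1$ of [12], written so as to allow $\gamma=0$. It holds at $k=s+1$, so $\hat k$ is well defined. The number of false rejections is $F=F_{\hat k}$.

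THEOREM 4.1. *Use the bootstrap critical values in Algorithm* 4.1, *and let*

$$\ell=\lfloor\gamma m/(1-\gamma)\rfloor+1.$$

*Then, for every $n$ and $P$,*

$$P\{F>\gamma m/(1-\gamma)\}\le P(B_\ell).\tag{5}$$

*If Assumptions* B1 *and* B2 *hold, with* B1(ii) *required only for $k=\ell$, then also:*

(i) $\limsup_nP\{\mathrm{FDP}>\gamma\}\le\alpha$.

(ii) *With probability tending to one, every false hypothesis is rejected.*

REMARK 4.1. Suppose $J_n(P)$ is known, as it is for normal estimates with known covariance matrix, and take $\hat J=J_n(P)$. Since $T_i\le Z_i$ for $i\in I$, the definition of a quantile gives $P(B_\ell)\le\alpha$. So (5) is a finite sample guarantee, whatever the dependence and however small the effects. It should not be confused with finite sample FDP control, which methods of this type can fail to provide [3].

**5. Comparison with related proofs.** We know of no shorter proof of the bootstrap FDP theorem than the original one, and the recent text [6] refers to [12] for the result. Finite sample FDP control is known for related one-pass step-down rules when the null $p$-values are independent of the others; see Proposition 3.1 of [3] and Theorem 5.2 of [13]. Those results concern critical values that are valid in finite samples, which bootstrap critical values in general are not.

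Two parts of our argument are taken from earlier work. For $\ell=k$, the induction proving Theorem 2.1 is the known one [5, 11, 12, 13], and we claim nothing new in that case. Also, the integer $\ell$ of Theorem 4.1 is the $k^*$ of [12], and the idea of checking the stopping rule at that integer is theirs. Our contribution is condition (2), under which the same induction handles every run up to $\ell$. Three ingredients of the original proof are absent from ours.

- *Nesting of the runs.* The proof in [12] relies on the statement, given there without proof, that the rejections of Algorithm 2.1 increase with $k$. Verifying it means comparing two recursions that have different rejected sets, maximize over different families in (1), and stop under different conditions. We compare each run only with the number $\hat c_I(\ell)$.
- *The order of the rejections.* The stopping rule is analyzed in [12] on the event that false hypotheses are rejected ahead of true ones, using reasoning from the proof of their Theorem 3.3. We need only the trivial bound $N_\ell\le m+F_\ell$. This is why (5) holds for every $n$.
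- *Convergence of bootstrap quantiles.* For the limiting level, [12] appeals to an argument of Beran [1]. Only an upper bound is required, so it is enough to evaluate the bootstrap c.d.f. at a fixed point below $b_k$. This device is standard, and [12] already notes, citing [10], that strict increase is dispensable for subsampling.

Nesting is not used implicitly either. The proofs apply unchanged if each run may be halted at any time after step 1, and such runs need not be nested. For example, let $\hat J$ be the point mass at $(3,2,1)$ and let $T=(3.5,2.5,1.5)$. The full run with $k=1$ rejects three hypotheses, whereas the run with $k=2$, halted after step 1, rejects two.

**6. Concluding remarks.** The argument can be summarized through the quantity $k+|I\setminus K|$ attached to a critical value $\hat c_K(k)$. Until a run with $k\le\ell$ has made $\ell$ false rejections, each of its cutoffs is at least as large as a critical value for which this quantity is at most $\ell$. Every such critical value is at least $\hat c_I(\ell)$. Taking $\ell=k$ gives control of the $k$-FWER, and taking $\ell$ just above $\gamma m/(1-\gamma)$ gives control of the FDP.

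## APPENDIX A: PROOFS

PROOF OF THEOREM 2.1. Put $q=\hat c_I(\ell)$ and suppose $B_\ell$ does not occur. Then at most $\ell-1$ indices $i\in I$ have $T_i>q$, so it suffices to show that every cutoff is at least $q$. This holds for the first cutoff, by (2) with $K=S$.

If it holds for all cutoffs so far, then $|R\cap I|\le\ell-1$. In (1), choose $D$ to contain as many elements of $I$ as possible, and let $K=(S\setminus R)\cup D$. The set $I\setminus K=(R\cap I)\setminus D$ is either empty or has $|R\cap I|-(k-1)\le\ell-k$ elements. By (2), the next cutoff is at least $\hat c_K(k)\ge q$. □

PROOF OF LEMMA 2.1. If at least $\ell$ coordinates of $z$ in $I$ exceed $x$, then at least $\ell-|I\setminus K|\ge k$ coordinates in $K$ do. Hence $k\text{-}\max(z_K)\ge\ell\text{-}\max(z_I)$ for all $z$, and the quantiles under $\hat J$ are ordered in the same way. □

The next proof uses the portmanteau theorem ([2], Theorem 2.1): if $\mu_n\to J$ weakly and the boundary of a Borel set $C$ is $J$-null, then $\mu_n(C)\to J(C)$.

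PROOF OF THEOREM 3.1. Let $C=\{z:g(z)\le x\}$, where $g$ is continuous and $J\{g=x\}=0$. By the portmanteau theorem, $\mu\mapsto\mu(C)$ is continuous at $J$. Assumptions B1(i) and B2 give $\rho(\hat J_n,J)\to0$ in probability, so

$$P\{Z\in C\}\to J(C)\qquad\text{and}\qquad\hat J_n(C)\to J(C)\ \text{in probability}.\tag{6}$$

(i) The first inequality follows from Lemma 2.1 and Theorem 2.1 with $\ell=k$. For the second, assume $k\le|I|$, since otherwise $B_k$ is empty. Let $x<b_k$ be a continuity point of $L_k$, and apply (6) to the continuous function $g(z)=k\text{-}\max(z_I)$. As $L_k(x)<1-\alpha$, we get $P\{\hat c_I(k)<x\}\to0$. Since $T_i\le Z_i$ for $i\in I$,

$$P(B_k)\le P\{k\text{-}\max(Z_I)>x\}+P\{\hat c_I(k)<x\}\to1-L_k(x).$$

Let $x\uparrow b_k$ along continuity points. By B1(ii), the bound tends to $1-L_k(b_k)\le\alpha$.

(ii) Apply (6) to $g(z)=\max_iz_i$, with $x$ chosen so that $J\{g=x\}=0$ and $J\{g\le x\}>1-\alpha$. With probability tending to one, $\hat c_S(k)\le\hat c_S(1)\le x$ for all $k$. For each $i\notin I$, $T_i=Z_i+\tau_n\theta_i(P)\to\infty$ in probability, so $P\{T_i>x\}\to1$. □

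PROOF OF THEOREM 4.1. Suppose $B_\ell$ does not occur. By Lemma 2.1 and Theorem 2.1, $F_k\le\ell-1$ for every $k\le\ell$. Since $(1-\gamma)\ell>\gamma m$,

$$\gamma(N_\ell+1)\le\gamma(m+F_\ell+1)\le\gamma(m+\ell)<\ell.$$

Thus $\hat k\le\ell$, and so $F=F_{\hat k}\le\ell-1\le\gamma m/(1-\gamma)$. This proves (5).

Part (ii) follows from Theorem 3.1(ii). When all false hypotheses are rejected, $N=F+m$, and $\mathrm{FDP}>\gamma$ is equivalent to $F>\gamma m/(1-\gamma)$. Hence $P\{\mathrm{FDP}>\gamma\}\le P(B_\ell)+o(1)$, and Theorem 3.1(i) with $k=\ell$ gives (i). □

## APPENDIX B: VARIANTS

The same proofs give error control for the other constructions in [12].

*Two-sided tests* ([12], Theorem 3.2). Let $H_i$ state that $\theta_i(P)=0$, and let $T_i=\tau_n|\hat\theta_{n,i}|$. Replace each $z_i$ by $|z_i|$ in (3), in $L_k$ and in the functions $g$. Then $T_i=|Z_i|$ for $i\in I$, and $T_i\to\infty$ in probability for $i\notin I$, so the proofs go through. If $\theta_i(P)\ne0$, then $\hat\theta_{n,i}\to\theta_i(P)$ in probability, so the probability of declaring the wrong sign tends to zero.

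*Streamlined and operative methods* ([12], Theorem 3.3 and Remark 4.1). These restrict the maximum in (1) to fewer sets $D$, but always retain the set of the $k-1$ least significant members of $R$. On the event $\min_{i\notin I}T_i>\max_{i\in I}T_i$, that set contains as many elements of $I$ as possible, so the proof of Theorem 2.1 applies. The event has probability tending to one, because $T_i\to\infty$ in probability for $i\notin I$, while $T_i\le Z_i=O_P(1)$ for $i\in I$. The asymptotic conclusions of Theorems 3.1 and 4.1 therefore persist.

*Subsampling* ([12], Theorem 3.4(iii)). Let the data be i.i.d. Suppose $T_I$ has a limit law, and that the c.d.f. $L_k$ of the $k$-max under this law is continuous at its $1-\alpha$ quantile. Let $\hat J_n$ be the empirical law of the vectors of statistics computed on all subsamples of size $b$, where $b\to\infty$ and $b/n\to0$.

For a continuity point $x$ of $L_k$, the quantity $\hat J_n\{z:k\text{-}\max(z_I)\le x\}$ is a $U$-statistic of degree $b$ with an indicator kernel, and its mean tends to $L_k(x)$. The variance of a $U$-statistic of degree $b$ is at most $b/n$ times that of its kernel [7], so this quantity tends to $L_k(x)$ in probability. The proof of Theorem 3.1(i) now applies with $T_I$ in place of $Z_I$.
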